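\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tff}{\widetilde{\varphi}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\spt}{supp}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal noncompactness in Marcinkiewicz spaces by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the general principle of Mal\'y, Mihula, Musil and Pick that bounds from below the ball measure of noncompactness of an operator into a Marcinkiewicz space. The centres of a finite covering are dominated by one function, and one averaging step finds a test set on which that function is negligible. The same argument yields their two other criteria for maximal noncompactness and removes the assumption of radial monotonicity from one of them.
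\end{abstract}

\maketitle

\section{Introduction}

\subsection{Marcinkiewicz spaces}

Throughout, $(\RR,\mu)$ is a non-atomic $\sigma$-finite measure space with $\mu(\RR)>0$. All sets and functions are measurable, and functions on $\RR$ are real-valued. For $t>0$, put
\begin{equation*}
  h^*(t)=\inf\{c>0:\mu(\{|h|>c\})\le t\}
  \quad\text{and}\quad
  h^{**}(t)=\frac1t\int_0^t h^*(u)\dd u.
\end{equation*}
A function $\varphi\colon(0,\mu(\RR))\to(0,\infty)$ determines two \emph{Marcinkiewicz spaces}, $m_\varphi$ and $M_\varphi$, through the finiteness of
\begin{equation*}
  \nrm{h}_{m_\varphi}=\sup_{0<t<\mu(\RR)}\varphi(t)h^*(t)
  \quad\text{and}\quad
  \nrm{h}_{M_\varphi}=\sup_{0<t<\mu(\RR)}\varphi(t)h^{**}(t),
\end{equation*}
respectively. Weak Lebesgue spaces and spaces of exponentially integrable functions are the standard examples. We refer to Bennett and Sharpley~\cite{BS} for background.

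\subsection{Noncompactness}

Let $T\colon X\to Y$ be a bounded positively homogeneous operator between quasinormed spaces, and let $B_X$, $B_Y$ be their closed unit balls. The \emph{ball measure of noncompactness} $\alpha(T)$ is the infimum of those $\rho>0$ for which finitely many balls $g_j+\rho B_Y$, $g_j\in Y$, cover $T(B_X)$. It never exceeds $\nrm{T}$, and $T$ is \emph{maximally noncompact} when the two numbers agree. This property may be lost under an equivalent renorming, so $m_\varphi$ and $M_\varphi$ need separate attention even when they coincide as sets.

\subsection{Sobolev embeddings}

Hencl~\cite{Hen} and Bouchala~\cite{Bou} proved the maximal noncompactness of sharp Sobolev embeddings into Lebesgue and Lorentz spaces by using the disjoint superadditivity of the targets. Weak Lebesgue spaces lack this property, and were treated by Lang, Musil, Ol\v s\'ak and Pick~\cite{LMOP}. Mal\'y, Mihula, Musil and Pick then found a principle valid for general Marcinkiewicz targets, \cite[Theorem~3.2]{MMMP}, which is the main result of their paper. Lang, Mihula and Pick~\cite{LMP} applied that technique to the limiting Sobolev embedding into the exponential Marcinkiewicz space.

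The proof in~\cite{MMMP}, the only one we know of, is by contradiction. Distant centres are discarded, so that the remaining ones obey an a priori bound. The test functions are sorted according to the ball they lie in, and a weighted pigeonhole argument selects one centre. This centre is shown to be large on many disjoint sets, and the sets are glued together. A passage to the least quasiconcave majorant of $\varphi$, which for $M_\varphi$ rests on a norm identity from~\cite{GP}, then shows that the a priori bound fails.

\subsection{Overview of the main results}

Section~\ref{S:principle} contains \textbf{a direct proof of the general principle at full strength}, see Theorem~\ref{T:main}. Instead of looking for a centre that is large on many test sets, we look for one test set on which all the centres are small. An average produces such a set, because the sum of the moduli of the centres is finite and, in the case of $M_\varphi$, integrable over sets of finite measure. The quasinorms of the centres are never estimated. Thus the a priori bound, the sorting, the gluing and the passage to the majorant all disappear.

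Section~\ref{S:embeddings}, which is not needed for the main theorem, applies the same argument to the other two criteria of~\cite[Section~3]{MMMP}. Theorem~\ref{T:embedding} is \textbf{the lower bound for embeddings, without radial monotonicity of the extremals}. Theorem~\ref{T:equimeasurable} is \textbf{the lower bound for equimeasurable extremals}.

The ingredients have precedents. Replacing a finite net by one dominating element underlies the measure of non-semicompactness of de~Pagter and Schep~\cite{dPS}, see also~\cite{Tro}. The same device is used in~\cite[Theorem~3.1]{LMP} for targets with absolutely continuous quasinorm, a property that Marcinkiewicz spaces generally lack. In sequence spaces, an extremal is moved to coordinates where all the centres are small in the introductory example of~\cite{LMOP} and by Kneselov\'a~\cite[Section~2]{Kne}. Finally, the two elementary estimates on a single set in Lemma~\ref{L:envelope} occur in substance, for an individual centre, inside the proofs in~\cite{MMMP}. Our contribution is the observation that averaging the dominating function makes the rest of those proofs unnecessary.

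\section{Lower bound for operators into a Marcinkiewicz space}\label{S:principle}

We first fix the terminology of~\cite{MMMP} that enters the statements. The function $\varphi$ is \emph{admissible} if its least quasiconcave majorant
\begin{equation*}
  \tff(t)=\sup_{0<u<\mu(\RR)}\varphi(u)\min\{1,t/u\},\qquad t\in(0,\mu(\RR)),
\end{equation*}
is finite. It is \emph{almost quasiconcave} if $\tff\le C\varphi$ for some constant $C$. We write $\varphi\in\Delta_2$ if $\varphi(2t)/\varphi(t)$ is bounded on $(0,\mu(\RR)/2)$, as is the case for almost quasiconcave functions. The space $M_\varphi$ is normed, and $m_\varphi$ is quasinormed when $\varphi\in\Delta_2$.

We need two facts about rearrangements. For $t\in(0,\mu(\RR))$,
\begin{gather}
  h^*(t)\ge c\quad\text{whenever $|h|\ge c$ on a set of measure greater than $t$},\label{E:star}\\
  t\,h^{**}(t)=\sup\Big\{\int_E|h|\dd\mu:\mu(E)\le t\Big\}.\label{E:doublestar}
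\end{gather}
The first is read off from the definition, and the second is~\cite[Chapter~2, Proposition~3.3]{BS}. By~\eqref{E:doublestar}, functions in $M_\varphi$ are integrable over sets of finite measure.

\begin{lemma}\label{L:envelope}
Let $Y=m_\varphi$ with $\varphi\in\Delta_2$, or $Y=M_\varphi$. Let $T\colon X\to Y$ and $\rho>\alpha(T)$. Then there is a nonnegative $G\in Y$ such that the following holds for all $f\in B_X$, $t\in(0,\mu(\RR))$ and $E\subseteq\RR$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $Y=m_\varphi$, $s>0$ and $\eps,\theta\in(0,1)$. If $\mu(E)=t$, $|Tf|\ge s$ a.e.\ on $E$, and $\mu(E\cap\{G>\eps s\})<(1-\theta)t$, then
\begin{equation*}
  \rho\ge(1-\eps)\,s\,\varphi(\theta t).
\end{equation*}
\item Let $Y=M_\varphi$. If $\mu(E)\le t$, then
\begin{equation*}
  \rho\ge\frac{\varphi(t)}{t}\int_E\big(|Tf|-G\big)\dd\mu.
\end{equation*}
\end{enumerate}
\end{lemma}

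\begin{proof}
Cover $T(B_X)$ by balls $g_j+\rho B_Y$, $j=1,\dots,k$, and set $G=|g_1|+\dots+|g_k|$. Given $f\in B_X$, one of the functions $h=Tf-g_j$ satisfies $\nrm{h}_Y\le\rho$, and $|h|\ge|Tf|-G$. Hence (b) follows from~\eqref{E:doublestar}. In (a), we have $|h|\ge(1-\eps)s$ a.e.\ on $E\cap\{G\le\eps s\}$. This set has measure greater than $\theta t$, so~\eqref{E:star} applies.
\end{proof}

We now state and prove \cite[Theorem~3.2]{MMMP}.

\begin{theorem}\label{T:main}
Suppose that either
\begin{enumerate}[label={\rm(\alph*)}]
\item $Y=m_\varphi$, where $\varphi$ is almost quasiconcave and $\varphi(t)/t$ is nonincreasing on $(0,t_0)$ for some $t_0\in(0,\mu(\RR))$, or
\item $Y=M_\varphi$, where $\varphi$ is admissible; in this case put $t_0=\mu(\RR)$.
\end{enumerate}
Let $T$ be a bounded positively homogeneous operator from a quasinormed space $X$ into $Y$. Let $r>0$, $\tau\in(0,1]$, and let $S\subseteq\RR$ satisfy $0<\mu(S)<\infty$. Suppose that to every $\sigma>0$ and $\eps\in(0,1)$ there corresponds a finite family of elements $f_i\in X$ and pairwise disjoint sets $E_i\subseteq S$, with $0<\mu(E_i)<t_0$, such that
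\begin{enumerate}[label={\rm(\roman*)}]
\item $\nrm{f_i}_X=1$ for all $i$,
\item $\sum_i\mu(E_i)\ge\tau\mu(S)$,
\item $s_i\ge\sigma$ for all $i$,
\item $s_i\varphi(\mu(E_i))\ge(1-\eps)r$ for all $i$.
\end{enumerate}
Here $s_i=\essinf_{E_i}|Tf_i|$ in case {\rm(a)}, and $s_i=\frac1{\mu(E_i)}\int_{E_i}|Tf_i|\dd\mu$ in case {\rm(b)}. Then $\alpha(T)\ge r$.
\end{theorem}

\begin{proof}
Fix $\rho>\alpha(T)$ and $\eps\in(0,1)$, and take $G$ from Lemma~\ref{L:envelope}. For any family as in the statement and any $w\ge0$ integrable over $S$, disjointness and (ii) give
\begin{equation}\label{E:average}
  \min_i\frac1{\mu(E_i)}\int_{E_i}w\dd\mu
  \le\frac{\sum_i\int_{E_i}w\dd\mu}{\sum_i\mu(E_i)}
  \le\frac1{\tau\mu(S)}\int_S w\dd\mu.
\end{equation}

(a) Since $G$ is finite and $\mu(S)<\infty$, there is $\sigma>0$ with $\mu(S\cap\{G>\eps\sigma\})<\eps\tau\mu(S)$. Take the family corresponding to $\sigma$ and $\eps$. By (iii) and~\eqref{E:average} with $w=\chi_{\{G>\eps\sigma\}}$, some $i$ satisfies $\mu(E_i\cap\{G>\eps s_i\})<\eps\mu(E_i)$. Lemma~\ref{L:envelope}(a) with $\theta=1-\eps$, the monotonicity of $\varphi(t)/t$, and (iv) yield
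\begin{equation*}
  \rho\ge(1-\eps)s_i\varphi\big((1-\eps)\mu(E_i)\big)
  \ge(1-\eps)^2s_i\varphi(\mu(E_i))\ge(1-\eps)^3r.
\end{equation*}

(b) Since $G$ is integrable over $S$, there is $\sigma>0$ with $\int_SG\dd\mu\le\eps\sigma\tau\mu(S)$. Take the family corresponding to $\sigma$ and $\eps$. By (iii) and~\eqref{E:average} with $w=G$, the mean of $G$ over some $E_i$ is at most $\eps s_i$. Lemma~\ref{L:envelope}(b) with $t=\mu(E_i)$ and (iv) yield
\begin{equation*}
  \rho\ge(1-\eps)s_i\varphi(\mu(E_i))\ge(1-\eps)^2r.
\end{equation*}

In both cases, let $\eps\to0_+$ and then $\rho\to\alpha(T)_+$.
\end{proof}

\begin{remark}
In case (a), almost quasiconcavity served only to make $Y$ a quasinormed space. The monotonicity of $\varphi(t)/t$ was used only through the inequality $\varphi(\theta t)\ge\theta\varphi(t)$ for $t<t_0$, and the factor $\theta$ on its right-hand side can be replaced by any function of $\theta$ that tends to $1$ as $\theta\to1_-$. In particular, the proof also covers $\varphi(t)=t^{1/p}$, that is, $Y=L^{p,\infty}$, for $p\in(0,1)$.
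\end{remark}

\section{Maximal noncompactness of embeddings and further operators}\label{S:embeddings}

The remaining results differ from Theorem~\ref{T:main} mainly in the family of sets over which one averages. To produce these sets for $m_\varphi$, note that if $h$ vanishes outside a set of finite measure and $h^*(t)>0$, then
\begin{equation}\label{E:level}
  |h|\ge h^*(t)\quad\text{on some set $E\subseteq\{h\ne0\}$ with $\mu(E)=t$}.
\end{equation}
Indeed, as $c$ increases to $h^*(t)$, the sets $\{|h|>c\}$ have finite measure greater than $t$ and decrease to $\{|h|\ge h^*(t)\}$. The last set thus has measure at least $t$, and $\mu$ is non-atomic.

Let $\Omega\subseteq\R^n$ be open and carry the Lebesgue measure, and extend functions on $\Omega$ by zero. A quasinormed space $X$ of such functions is \emph{translation invariant} if $f_y=f(\cdot-y)$ belongs to $X$ and $\nrm{f_y}_X=\nrm{f}_X$ whenever $f\in X$ and $y+\spt f\subseteq\Omega$. The next theorem was proved in \cite[Theorem~3.3]{MMMP} for radially nonincreasing extremals, whose level sets are balls and can be packed into a cube. The standard device of averaging over all translations makes the shape of the level sets irrelevant.

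\begin{theorem}\label{T:embedding}
Let $\RR=\Omega$, let $\varphi$ and $Y$ be as in {\rm(a)} or {\rm(b)} of Theorem~\ref{T:main}, and assume that $\lim_{t\to0_+}\varphi(t)=0$. Let $X$ be translation invariant, with bounded embedding $I\colon X\to Y$. Let $r>0$ and $x_0\in\Omega$. If every ball centred at $x_0$ contains the support of some $f\in B_X$ with $\nrm{f}_Y\ge r$, then $\alpha(I)\ge r$.
\end{theorem}

\begin{proof}
Fix $\rho>\alpha(I)$ and $\eps\in(0,1)$, and take $G$ from Lemma~\ref{L:envelope}. Choose $\delta>0$ with $S=\{x:|x-x_0|\le2\delta\}\subseteq\Omega$, and put $D=\{y:|y|<\delta\}$. Let $B$ be a ball centred at $x_0$ of radius less than $\delta$, to be specified, and let $f$ be the function provided for $B$. Then $f_y\in B_X$ for $y\in D$. If $E\subseteq B$ and $w\ge0$ is integrable over $S$, Fubini's theorem gives $\int_D\int_{E+y}w\dd x\dd y\le|E|\int_Sw\dd x$. Hence
\begin{equation}\label{E:translate}
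  \int_{E+y}w\dd x\le\frac{|E|}{|D|}\int_Sw\dd x\quad\text{for some $y\in D$}.
\end{equation}

(a) Choose $\sigma>0$ with $|S\cap\{G>\eps\sigma\}|<\eps|D|$. Take $B$ so small that $|B|<t_0$ and $\sigma\varphi\le(1-\eps)r$ on $(0,|B|]$. Pick $t$ such that $s=f^*(t)$ satisfies $s\varphi(t)>(1-\eps)r$, and take $E\subseteq B$ from~\eqref{E:level}. Then $t\le|B|$, and so $s>\sigma$. By~\eqref{E:translate} with $w=\chi_{\{G>\eps\sigma\}}$, there is $y\in D$ with $|(E+y)\cap\{G>\eps s\}|<\eps t$. Lemma~\ref{L:envelope}(a), applied to $f_y$ and $E+y$, gives
\begin{equation*}
  \rho\ge(1-\eps)s\varphi((1-\eps)t)\ge(1-\eps)^3r.
\end{equation*}

(b) For each $\eta\in(0,|\Omega|)$ we have $\tff(a)\le\sup_{u\le\eta}\varphi(u)+a\tff(\eta)/\eta$, so $\tff(a)\to0$ as $a\to0_+$. Take $B$ so small that $\tff(|B|)\int_SG\dd x\le\eps r|D|$. By~\eqref{E:doublestar}, there are $t$ and $E\subseteq B$ with $|E|\le t$ and $\frac{\varphi(t)}t\int_E|f|\dd x>(1-\eps)r$. Note that $\varphi(t)|E|/t\le\tff(|B|)$. Choose $y$ by~\eqref{E:translate} with $w=G$. Lemma~\ref{L:envelope}(b), applied to $f_y$ and $E+y$, gives
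\begin{equation*}
  \rho\ge(1-\eps)r-\frac{\tff(|B|)}{|D|}\int_SG\dd x\ge(1-2\eps)r.
\end{equation*}

In both cases, let $\eps\to0_+$ and $\rho\to\alpha(I)_+$.
\end{proof}

Letting $r$ increase to $\nrm{I}$, we obtain \cite[Corollary~3.4]{MMMP}, again without radial monotonicity.

\begin{corollary}
Let $\Omega$, $\varphi$, $X$ and $Y$ be as above, and let $x_0\in\Omega$. If
\begin{equation*}
  \nrm{I}=\sup\{\nrm{f}_Y:f\in B_X,\ \spt f\subseteq B\}
\end{equation*}
for every ball $B\subseteq\Omega$ centred at $x_0$, then $I$ is maximally noncompact.
\end{corollary}

We finish with \cite[Theorem~3.5]{MMMP}. Here the test sets need not fill a fixed portion of any set, and a growth condition on $\varphi$ makes up for this.

\begin{theorem}\label{T:equimeasurable}
Suppose that
\begin{equation}\label{E:growth}
  \lim_{b\to\infty}\ \inf_{0<t<\mu(\RR)/b}\frac{\varphi(bt)}{\varphi(t)}=\infty
\end{equation}
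and that either
\begin{enumerate}[label={\rm(\alph*)}]
\item $Y=m_\varphi$, where $\varphi\in\Delta_2$ and $\inf_{0<\theta<1}\sup_{0<t<\mu(\RR)}\varphi(t)/\varphi(\theta t)\le1$, or
\item $Y=M_\varphi$, where $\varphi$ is admissible.
\end{enumerate}
Let $T$ be a bounded positively homogeneous operator from a quasinormed space $X$ into $Y$, and let $\lambda>0$. Suppose that, for all $a\in(0,\mu(\RR))$ and $M\in\N$, there are $f_1,\dots,f_M\in B_X$ whose images $Tf_i$ have the same nonincreasing rearrangement, have pairwise disjoint supports of measure at most $a$, and satisfy $\nrm{Tf_i}_Y\ge\lambda$. Then $\alpha(T)\ge\lambda$.
\end{theorem}

\begin{proof}
Fix $\rho>\alpha(T)$, $r\in(0,\lambda)$ and $\eps\in(0,1)$, and take $G$ from Lemma~\ref{L:envelope}. By~\eqref{E:growth}, there is an integer $N\ge2$ such that
\begin{equation}\label{E:N}
  \nrm{G}_Y\frac{\varphi(t)}{\varphi(Nt)}\le\eps r\quad\text{whenever $0<Nt<\mu(\RR)$}.
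\end{equation}

(a) Choose $\theta\in(0,1)$ with $\varphi(\theta t)\ge(1-\eps)\varphi(t)$ for all $t$. Take the $f_i$ corresponding to some $M>N/(1-\theta)$ and any $a$. Pick $t$ such that the common value $s=(Tf_i)^*(t)$ satisfies $s\varphi(t)>r$. By~\eqref{E:level}, there are disjoint sets $E_1,\dots,E_M$ of measure $t$ with $|Tf_i|\ge s$ on $E_i$. In particular, $Nt<\mu(\RR)$, and~\eqref{E:N} gives $G^*(Nt)<\eps s$. Therefore
\begin{equation*}
  \mu(\{G>\eps s\})\le Nt<M(1-\theta)t,
\end{equation*}
and so $\mu(E_i\cap\{G>\eps s\})<(1-\theta)t$ for some $i$. By Lemma~\ref{L:envelope}(a), $\rho\ge(1-\eps)s\varphi(\theta t)\ge(1-\eps)^2r$.

(b) Let $K$ be the supremum of $\varphi(t)/t$ over $\mu(\RR)/N\le t<\mu(\RR)$, with $K=0$ if $\mu(\RR)=\infty$. It is finite by admissibility. Choose $a$ so small that $K\int_0^aG^*(u)\dd u\le\eps r$, and take the $f_i$ corresponding to $a$ and $M=N$. By~\eqref{E:doublestar}, there are a common $t$ and sets $E_i\subseteq\spt Tf_i$ with $\mu(E_i)\le t$ and $\frac{\varphi(t)}t\int_{E_i}|Tf_i|\dd\mu>r$. Using~\eqref{E:doublestar} again, we get
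\begin{equation*}
  \frac1N\sum_{i=1}^N\frac{\varphi(t)}t\int_{E_i}G\dd\mu\le
  \begin{cases}
    \varphi(t)G^{**}(Nt)&\text{if $Nt<\mu(\RR)$},\\
    K\int_0^aG^*(u)\dd u&\text{otherwise}.
  \end{cases}
\end{equation*}
Both bounds are at most $\eps r$, by~\eqref{E:N} and the choice of $a$. Thus $\frac{\varphi(t)}t\int_{E_i}G\dd\mu\le\eps r$ for some $i$, and Lemma~\ref{L:envelope}(b) gives $\rho\ge(1-\eps)r$.

In both cases, let $\eps\to0_+$, $r\to\lambda_-$ and $\rho\to\alpha(T)_+$.
\end{proof}

\end{document}
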